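\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^1}
\newcommand{\mS}{\mathcal S}
\newcommand{\mX}{\mathcal X}
\newcommand{\bN}{\boldsymbol N}
\newcommand{\nuX}{\boldsymbol{\nu}_H}
\newcommand{\la}{\lambda}
\newcommand{\fv}{\mathcal V^{H}_I(\mS;\mX)}
\newcommand{\sv}{\mathcal V^{H}_{II}(\mS;\mX)}

\begin{document}

\begin{abstract}
Danielli, Garofalo and Nhieu proved that the entire $H$-minimal graphs
$x=y(\alpha t+\beta)$, $\alpha>0$, are unstable for the horizontal
perimeter, both along $X_1$ and along the horizontal normal. We give a
short proof from the definition of the perimeter. It uses no general
second variation formula and no Hardy type inequality, and it treats
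all directions transversal to the surface at once.
\end{abstract}

\title[A short proof of instability in the Heisenberg group]
{A short proof of the instability of a family of entire intrinsic
minimal graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{\textbf{Introduction}}

A Euclidean minimal graph is always stable, because the area of a graph
is a convex functional. Danielli, Garofalo and Nhieu \cite{DGN}
discovered that this fails for intrinsic graphs in the Heisenberg group
$\HH$. Their examples, of a type found earlier by Garofalo and Pauls
\cite{GP}, are the surfaces
\begin{equation}\label{S}
\mS\ =\ \{(x,y,t)\in\HH \mid x=y(\alpha t+\beta)\}\ ,\qquad
\alpha>0\ ,\ \beta\in\R\ .
\end{equation}
This showed that stability has to be assumed in the sub-Riemannian
Bernstein problem. Under that assumption the problem in $\HH$ was solved
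for $C^2$ surfaces in \cite{BSV}, \cite{DGNP1}, \cite{DGNP2},
\cite{HRR}, and with less regularity in \cite{GR}, \cite{NS},
\cite{NSV}. Counterexamples in $\mathbb H^n$, for every $n\ge2$, are
given in the recent preprint \cite{GV}.

The purpose of this note is to give an elementary proof of the theorem
of \cite{DGN}. We use the notion of stability of that paper. The
$H$-perimeter $P_H$, the vector field $X_1$ and the horizontal normal
$\nuX$ are recalled in Section \ref{S:prelim}.

\begin{dfn}\label{D:stable}
Given a compactly supported $C^2$ vector field $\mX$ along $\mS$, let
$\mS^\la=\{g+\la\mX(g)\mid g\in\mS\}$, the sum being taken in $\R^3$,
and put
\[
\fv\ =\ \frac{d}{d\la}P_H(\mS^\la)\Big|_{\la=0}\ ,\qquad
\sv\ =\ \frac{d^2}{d\la^2}P_H(\mS^\la)\Big|_{\la=0}\ .
\]
The surface is \emph{stationary} if $\fv=0$ for all such $\mX$. It is
\emph{unstable} if, in addition, $\sv<0$ for one of them.
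\end{dfn}

Here and below, perimeters are computed on a compact piece outside which
the surfaces being compared coincide.

\begin{thrm}\label{T:main}
For all $\alpha>0$ and $\beta\in\R$, the surface \eqref{S} is an
$H$-minimal global intrinsic $X_1$-graph, and it is unstable. In fact,
if $V$ is any smooth vector field along $\mS$ which is nowhere tangent
to $\mS$, then $\mathcal V^H_{II}(\mS;fV)<0$ for some
$f\in C_0^\infty(\mS)$. In particular, there are nonzero
$a,h\in C_0^\infty(\mS)$ such that
\[
\mathcal V^H_{II}(\mS;aX_1)\ <\ 0\qquad\text{and}\qquad
\mathcal V^H_{II}(\mS;h\nuX)\ <\ 0\ .
\]
\end{thrm}

The cases $V=X_1$ and $V=\nuX$ are the main theorem of \cite{DGN}. The
proof there imports from \cite{DGN2} a general second variation formula
and two integration by parts formulas on surfaces. After a separate
computation for each direction, it reduces the theorem to the failure of
the Hardy type inequality
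\begin{equation}\label{hardy}
\int_\R p\,(f')^2\,dy\ \ge\ 2\alpha\int_\R\frac{f^2}{p}\,dy\ ,\qquad
f\in C_0^\infty(\R)\ ,\qquad p=1+\frac\alpha2y^2\ .
\end{equation}
The weight $p$ grows, so dilating a cutoff function makes the left-hand
side large. The inequality is disproved by truncating $p^{-1/2}$,
integrating by parts once more, and comparing the limits of the two
sides. The same scheme is followed in \cite{DGNP1}. The arguments of
\cite{HRR} and \cite{GR} also rest on general second variation formulas.

Closest to this note is the work of Barone Adesi, Serra Cassano and
Vittone \cite{BSV}, see also \cite{NS}. For variations along $X_1$ they
differentiate the area of an intrinsic graph directly, pass to
coordinates adapted to the rulings, and are then led to disprove an
inequality of the type \eqref{hardy}. A different route is due to Young
\cite{Y}, who constructs piecewise ruled competitors, creased along a
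curve, and expands their area to second order. These later papers all
treat larger classes of surfaces than \eqref{S}.

Our proof bypasses \eqref{hardy}. In Lemma \ref{L:expansion} one cross
product and Taylor's formula show that the second variation along $aX_1$
is the integral of
\[
\frac{\big((pa)_y\big)^2}{p}\ -\ \alpha a^2
\]
against a positive function of $t$. The point is to leave the square
unexpanded. It vanishes when $pa$ does not depend on $y$, and it carries
the \emph{bounded} weight $1/p$. Hence it suffices to let $pa$ be a wide
cutoff function. Lemma \ref{L:general} then handles every other
direction, including $\nuX$, without a second area computation.

The use of coordinates adapted to the rulings is taken from \cite{DGN}
and \cite{BSV}. Formula \eqref{W} below is the area integrand of
\cite{ASV} in these coordinates, whose Jacobian is $p$. Dividing a test
function by such a Jacobian is a device used for the first variation in
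\cite[Section 3]{GR}. Lemma \ref{L:general} is an instance of the
classical principle that, at a critical point, the second variation
depends only on the normal velocity. We prove everything that we use.

\section{\textbf{Preliminary material}}\label{S:prelim}

We identify $\HH$ with $\R^3$, with the Riemannian metric for which the
left-invariant fields
\[
X_1=\partial_x-\frac y2\,\partial_t\ ,\qquad
X_2=\partial_y+\frac x2\,\partial_t\ ,\qquad T=\partial_t
\]
are orthonormal. At the point $(x,y,t)$, the vector with Cartesian
components $(\xi,\eta,\zeta)$ is
\begin{equation}\label{frame}
\xi X_1+\eta X_2+\Big(\zeta+\frac{y\xi-x\eta}{2}\Big)T\ .
\end{equation}

The $H$-perimeter of a surface is the integral, with respect to
Riemannian area, of the length of the projection of its unit normal onto
the span of $X_1,X_2$. Thus, if $\Theta(y,t)$ is a parametrization and
$\bN=\Theta_y\times\Theta_t=N_1X_1+N_2X_2+N_3T$, the cross product being
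taken in the frame $X_1,X_2,T$, then
\begin{equation}\label{per}
P_H\ =\ \int W\,dy\,dt\ ,\qquad W=\sqrt{N_1^2+N_2^2}\ .
\end{equation}
Points where $W=0$ are called characteristic. Away from them, the
horizontal normal is $\nuX=\nu_1X_1+\nu_2X_2$, with $\nu_i=N_i/W$, and
the field $Z=\nu_2X_1-\nu_1X_2$ is tangent to the surface. The surface
is $H$-minimal if its $H$-mean curvature $\nu_2Z\nu_1-\nu_1Z\nu_2$
vanishes. It is a global intrinsic $X_1$-graph if it meets each integral
line of $X_1$ exactly once.

\section{\textbf{Proof of Theorem \ref{T:main}}}\label{S:proof}

Throughout this section we write
\[
s=\alpha t+\beta\ ,\qquad p=1+\frac\alpha2y^2\ ,\qquad
\Phi(s)=\sqrt{1+s^2}\ ,\qquad \phi=x-y(\alpha t+\beta)\ .
\]
Note that $p\ge1$ and $\Phi''>0$. We parametrize $\mS=\{\phi=0\}$ by
$\theta(y,t)=(ys,y,t)$, and regard functions and vector fields along
$\mS$ as functions of $(y,t)$. Following the integral lines of $X_1$
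from $\mS$ gives the map
\[
\Psi(y,t,r)\ =\ \theta(y,t)+rX_1\ =\
\Big(ys+r,\ y,\ t-\frac{yr}{2}\Big)\ .
\]
It satisfies $\phi\circ\Psi=pr$, and so it is a diffeomorphism of
$\R^3$, with inverse
\begin{equation}\label{inverse}
\Psi^{-1}(x,y,t)\ =\ \Big(y,\ t+\frac{y\phi}{2p},\ \frac\phi p\Big)\ .
\end{equation}
In particular, $\mS$ is a global intrinsic $X_1$-graph.

For $a\in C^1_0(\R^2)$, let $\mS_a=\mS+aX_1$ be the surface parametrized
by $\Theta(y,t)=\Psi(y,t,a(y,t))$. By \eqref{frame},
\[
\Theta_y=(s+a_y)X_1+X_2-aT\ ,\qquad \Theta_t=(\alpha y+a_t)X_1+pT\ .
\]
Since $p_y=\alpha y$, we get $N_1=p$ and $N_2=-ps-(pa)_y-aa_t$. Therefore
\begin{equation}\label{W}
W\ =\ p\,\Phi\Big(s+\frac{(pa)_y+aa_t}{p}\Big)\ .
\end{equation}
Taking $a=0$, we see that $\mS$ has no characteristic points, that
$\nuX=(X_1-sX_2)/\Phi(s)$, and that $Z=-\theta_y/\Phi(s)$. The
coefficients of $\nuX$ do not depend on $y$, so $\mS$ is $H$-minimal.

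\begin{lemma}\label{L:expansion}
Fix a compact set $K\subset\R^2$. For $a\in C_0^1(\R^2)$ supported in
$K$, with $\|a\|_{C^1}\le1$, one has
\[
P_H(\mS_a)-P_H(\mS)\ =\ \frac12\,Q(a)+O\big(\|a\|_{C^1}^3\big)\ ,
\]
where the implied constant depends only on $K,\alpha,\beta$, and
\[
Q(a)\ =\ \int_{\R^2}\Phi''(s)
\bigg(\frac{\big((pa)_y\big)^2}{p}-\alpha a^2\bigg)\,dy\,dt\ .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Taylor's formula for $\Phi$ in \eqref{W} gives, uniformly on $K$,
\[
W-p\,\Phi(s)\ =\ \Phi'(s)\,(pa)_y+\frac12\,\Phi'(s)\,(a^2)_t
+\frac12\,\Phi''(s)\,\frac{\big((pa)_y\big)^2}{p}
+O\big(\|a\|_{C^1}^3\big)\ .
\]
The first term on the right has integral zero, because $s$ does not
depend on $y$. Integrating by parts in $t$, the second has integral
$-\frac\alpha2\int\Phi''(s)a^2\,dy\,dt$.
\end{proof}

Replacing $a$ by $\la a$, we obtain $\mathcal V^H_{II}(\mS;aX_1)=Q(a)$.
To treat any other deformation we rewrite it as a deformation along
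$X_1$. Below, $\mX\phi$ is the derivative of $\phi$ in the direction
$\mX$.

\begin{lemma}\label{L:general}
For every compactly supported $C^2$ vector field $\mX$ along $\mS$,
\[
\fv\ =\ 0\ ,\qquad \sv\ =\ Q\Big(\frac{\mX\phi}{p}\Big)\ .
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $K\subset\R^2$ be the support of $\mX$, and write
$\Psi^{-1}(\theta+\la\mX)=(G_\la,r_\la)$, with $G_\la:\R^2\to\R^2$ and
$r_\la:\R^2\to\R$. We have $G_\la=\mathrm{id}$ and $r_\la=0$ outside
$K$, and also everywhere when $\la=0$. For small $\la$ the map
$G_\la-\mathrm{id}$ thus has Lipschitz constant less than $1$, so
$G_\la$ is a diffeomorphism of $\R^2$ preserving $K$. Hence
\[
\mS^\la=\mS_{a_\la}\ ,\qquad a_\la=r_\la\circ G_\la^{-1}\ .
\]
The function $a_\la$ is supported in $K$, and it is $C^2$ in $(\la,y,t)$
by the inverse function theorem. Since $r_0=0$ and $\phi=0$ on $\mS$,
\eqref{inverse} gives $a_0=0$ and
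$\partial_\la a_\la|_{\la=0}=\partial_\la r_\la|_{\la=0}=\mX\phi/p$.
Therefore $a_\la/\la\to\mX\phi/p$ in $C^1$, and by Lemma
\ref{L:expansion}
\[
P_H(\mS^\la)-P_H(\mS)\ =\
\frac{\la^2}{2}\,Q\Big(\frac{\mX\phi}{p}\Big)+o(\la^2)\ .
\]
The left-hand side is smooth in $\la$ near $0$, since for the
parametrization $\theta+\la\mX$ the quantity $W^2$ in \eqref{per} is a
polynomial in $\la$, with continuous coefficients, which is at least $1$
at $\la=0$. Its first two derivatives at $0$ can therefore be read off
from the expansion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:main}}]
We have shown that $\mS$ is a stationary, $H$-minimal, global intrinsic
$X_1$-graph. Fix $\chi\in C_0^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and
for $k\ge1$ let
\[
u(y,t)\ =\ \chi(y/k)\,\chi(t)\ .
\]
Since $V$ is nowhere tangent to $\mS$, the function $V\phi$ has no
zeros, and $f=u/(V\phi)$ belongs to $C_0^\infty(\mS)$. By Lemma
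\ref{L:general} and the bound $p\ge1$,
\begin{align*}
\mathcal V^H_{II}(\mS;fV)\ =\ Q\Big(\frac up\Big)\
&=\ \int_{\R^2}\Phi''(s)
\Big(\frac{u_y^2}{p}-\frac{\alpha u^2}{p^2}\Big)\,dy\,dt\\
&\le\ \bigg(\int_\R\Phi''(s)\chi(t)^2\,dt\bigg)
\bigg(\frac1k\int_\R\chi'(y)^2\,dy-\alpha\int_{-1}^1\frac{dy}{p^2}\bigg)\ ,
\end{align*}
which is negative for large $k$. Finally, on $\mS$ we have $X_1\phi=p$
and $X_2\phi=-ps$, hence $\nuX\phi=p\,\Phi(s)$. So $V=X_1$ and $V=\nuX$
are both admissible, and the required functions are
\[
a\ =\ \frac{\chi(y/k)\,\chi(t)}{1+\frac\alpha2y^2}\ ,\qquad
h\ =\ \frac{a}{\sqrt{1+(\alpha t+\beta)^2}}\ .\qedhere
\]
\end{proof}

\end{document}
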